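\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

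\begin{document}

\title{Tightness, convergence, and hidden states for Langevin dynamics near a real-analytic zero set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a nonnegative real-analytic potential $V$, Larsson recently proposed a large-$\beta$ limit of $dX_t=-\beta\nabla V(X_t)dt+\sqrt2\,dB_t$, built from Dirichlet forms on the strata of the zero set, and asked whether the diffusion converges to it.
We prove tightness for every $V$ and every starting point in the zero set.
We then show that convergence to the proposed limit, locally uniformly in the starting point, holds exactly when the law is insensitive to vanishing perturbations of that point. In this case the forms combine into one strong Markov process that never moves to a less singular stratum.
This covers all planar potentials, all Newton nondegenerate potentials, and two-layer linear networks.
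In general the answer is negative: for an explicit polynomial whose zero set is a line, the diffusion converges to a process that is not Markov.
\end{abstract}

\section{Introduction and main results}

Throughout, $V\colon\R^d\to[0,\infty)$ is real-analytic, has zeros, and does not vanish identically. For $\beta>0$, let $X^\beta$ solve
\begin{equation}\label{eq:sde}
dX_t=-\beta\nabla V(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
Its generator is $\Lcal_\beta=\Delta-\beta\nabla V\cdot\nabla$, its reversible measure is $\nu_\beta=e^{-\beta V}dx$, and its Dirichlet form is $\Ecal_\beta(f)=\int|\nabla f|^2d\nu_\beta$.
As $\beta$ grows, the drift pins the process to $V^{-1}(0)$, and we ask what motion survives there.
\citet{Lar} identified a candidate. He left open whether $X^\beta$ is tight, whether it converges to the candidate, and whether the pieces of the candidate fit together into one process.

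We first recall his result. Fix a bounded open subanalytic set $D$, and put $Z=D\cap V^{-1}(0)$.
A point of $Z$ has \emph{singularity type} $\tau=(\lambda,m)$ if the volume of $\{V\le\eps\}$ in small balls around it is of order $\eps^\lambda|\log\eps|^{m-1}$. Types with slower decay are called \emph{deeper}.
Finitely many types occur. Let $Z_\tau$ be the set of points of type $\tau$, and let $D_\tau$ be $D$ with the points of deeper type removed. Then $D_\tau$ is open, $Z_\tau$ is closed in $D_\tau$, and
\begin{equation}\label{eq:vague}
c_\beta\nu_\beta\to\mu_\tau\quad\text{vaguely on }D_\tau,\qquad c_\beta=\beta^\lambda(\log\beta)^{1-m},
\end{equation}
for a Radon measure $\mu_\tau$ with support $Z_\tau$ \citep[Theorem~3.1]{Lar}.
The set $Z_\tau$ has a subanalytic Whitney stratification $\Scal_\tau$ on each member of which $\mu_\tau$ is absolutely continuous with respect to surface measure \citep[Lemma~4.2]{Lar}.
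Let $\Dcal_\tau$ consist of the $f\in C^1_c(D_\tau)$ whose gradient is tangent to $\Scal_\tau$.
The main theorem of \citet{Lar} says that
\begin{equation}\label{eq:forms}
c_\beta\Ecal_\beta(f)\to\Ecal_\tau(f)=\int|\nabla f|^2d\mu_\tau,\qquad f\in\Dcal_\tau,
\end{equation}
and that $(\Ecal_\tau,\Dcal_\tau)$ closes to a strongly local regular Dirichlet form $(\Ecal_\tau,\Fcal_\tau)$.
The candidate limit follows the associated diffusion $X^\tau$ until it reaches a deeper stratum, and then continues in that stratum.

The limit \eqref{eq:forms} only tests against fixed functions. To see what it can miss, take $s\in\R$, $a,b\in\R^4$, and
\begin{equation}\label{eq:example}
V=Q^2+W,\qquad Q=|a|^4-6|a|^2|b|^2+|b|^4,\qquad W=\big((1+s^2)|a|^2+|b|^2\big)^{13}.
\end{equation}
The zero set is the $s$-axis. For fixed $s$, the set $\{\beta V\le1\}$ is a thin neighborhood of the two cones that make up $\{Q=0\}$, cut off at radius about $\beta^{-1/26}$.
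These two lobes touch only in a core of radius about $\beta^{-1/8}$.
Heuristically, the process leaves the core at once and does not find it again in bounded time. The lobe it chose is invisible in the limit, but determines the drift of $s$. The form $\Ecal_\tau$, in contrast, averages over both lobes.

We now state the results. Given $\beta_n\to\infty$ and $x_n\to x$, write $X^n$ for the solution of \eqref{eq:sde} with parameter $\beta_n$ and starting point $x_n$. We do not require $V(x_n)=0$. Let $\zeta$ be the exit time from $D$. The first result needs no assumption on $V$.

\begin{theorem}\label{thm:tight}
Let $\beta_n\to\infty$ and $x_n\to x\in\overline D\cap V^{-1}(0)$. The laws of $X^n_{\cdot\wedge\zeta}$ are tight in $C([0,\infty),\R^d)$, and every limit point takes values in $V^{-1}(0)$. Moreover, with $C=C(V,D)$,
\begin{equation}\label{eq:modulus}
\limsup_{n\to\infty}\P\Big(\sup_{s\le t}|X^n_s-x|\ge\eta\Big)\le\frac{C\sqrt{t\log(1/t)}}{\eta},\qquad 0<\eta\le1,\quad 0<t\le\tfrac12 .
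\end{equation}
\end{theorem}

A \emph{test functional} is a bounded continuous function $F$ on some $C([0,T],\R^d)$ that vanishes on all paths not contained in a given compact subset of $D$.
We say that $X^n$ \emph{converges in $D$} to a process $X$, killed on leaving $D$, if $\E F(X^n)\to\E F(X)$ for all such $F$. If $X$ never leaves $D$, this is ordinary weak convergence.
We call $V$ \emph{stable in $D$} if
\[
\E_{x_n}F(X^{\beta_n})-\E_xF(X^{\beta_n})\to0
\]
for all test functionals $F$, all $\beta_n\to\infty$, and all $x_n\to x\in Z$. This condition does not assume that a limit exists, and does not mention the candidate.

\begin{theorem}\label{thm:limit}
The potential $V$ is stable in $D$ if and only if there is a family $(X,\P_x)_{x\in Z}$ such that $X^n$ converges in $D$ to $(X,\P_x)$ whenever $\beta_n\to\infty$ and $x_n\to x\in Z$. In that case:
\begin{enumerate}[label=\textnormal{(\roman*)}]
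\item $X$ is a continuous strong Markov process on $Z$, killed on leaving $D$, and $x\mapsto\E_xF(X)$ is continuous for every test functional $F$;
\item almost surely, the type of $X_t$ can only change to a deeper one;
\item on each $Z_\tau$, the process $X$ killed on leaving $Z_\tau$ is $\mu_\tau$-symmetric with Dirichlet form $(\Ecal_\tau,\Fcal_\tau)$.
\end{enumerate}
\end{theorem}

Stability follows from a condition on the sublevel sets. Let $U_r$ be the ball of radius $r$ around a zero $x_0$. We say that $V$ has \emph{no bottleneck at $x_0$} if there is $K\ge1$ such that
\begin{equation}\label{eq:P}
\inf_{a\in\R}\int_{U_r\cap\{V<\eps\}}(f-a)^2dx\le Kr^2\int_{U_{Kr}\cap\{V<K\eps\}}|\nabla f|^2dx
\end{equation}
for all small $r$, all $\eps<\eps_0(r)$, and all $f\in C^1(\R^d)$.

\begin{theorem}\label{thm:stable}
If $V$ has no bottleneck at any point of $Z$, then it is stable in $D$. There is no bottleneck at $x_0$ in each of the following cases:
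\begin{enumerate}[label=\textnormal{(\alph*)}]
\item in some $C^1$ coordinates $y$ centered at $x_0$, $V$ is comparable to a finite maximum of monomials $|y^\alpha|$; this includes Morse--Bott, normal crossing, and Newton nondegenerate zeros;
\item $d\le2$;
\item $V(W_1,W_2)=\|W_2W_1-M\|^2$, for matrices of any sizes.
\end{enumerate}
\end{theorem}

In particular, the Bessel-type limit that \citet{Lar} predicted for $V=x_1^{2k_1}x_2^{2k_2}$ is correct. Without stability, the prediction can fail even when $Z$ is smooth and consists of one stratum.

\begin{theorem}\label{thm:counter}
For the polynomial \eqref{eq:example} on $\R^9$, every zero has type $\tau=(17/26,1)$. Started from $(s_0,0,0)$, $X^\beta$ converges weakly in $C([0,\infty),\R^9)$ to $(S,0,0)$, where
\begin{equation}\label{eq:mixture}
dS_t=-\frac{4\kappa S_t}{1+\kappa S_t^2}\,dt+\sqrt2\,dB_t,\qquad S_0=s_0,
\end{equation}
and $\kappa$ is independent of $B$ and takes the values $\kappa_\pm=(2\pm\sqrt2)/4$ with probability $1/2$ each.
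The process $S$ is not Markov, even when killed on leaving an interval, so it differs from $X^\tau$. If $D$ is a large ball around the origin, $c_\beta\Ecal_\beta$ does not Mosco converge to $(\Ecal_\tau,\Fcal_\tau)$.
\end{theorem}

The main difficulty is that the measures $\nu_\beta$ are not uniformly doubling: neighboring balls can have masses that differ by a power of $\beta$.
Our substitute for doubling is that the masses of small cells cluster, on a logarithmic scale, around boundedly many values.
Section~\ref{sec:fk} turns this into a Faber--Krahn inequality.
Sections~\ref{sec:tight}--\ref{sec:counter} prove the four theorems in order, and Appendix~\ref{app} states the background results.

We write $\ell=(\log\beta)^2$ and often drop the index from $\beta_n$. We fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. The notation $f\asymp g$ means $cg\le f\le Cg$. Functions $u_n$ \emph{converge continuously} to $u$ on a set $A$ if $u_n(x_n)\to u(x)$ whenever $x_n\to x\in A$, where the $x_n$ need not lie in $A$.

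\subsection{Earlier work and further questions}

The motivation comes from singular learning theory \citep{Wat}. There $V$ is a loss function, \eqref{eq:sde} models noisy gradient descent, and deeper strata correspond to solutions that generalize better.
Theorems~\ref{thm:limit} and~\ref{thm:stable} confirm the bias toward deeper strata for a large class of losses. Theorem~\ref{thm:counter} shows that in general the dynamics cannot be read off the measures $\mu_\tau$.

The closest earlier work is \citet{Lar}, whose forms and Laplace asymptotics we use throughout.
For a smooth zero set with nondegenerate normal Hessian, convergence is due to \citet{Kat}; see \citet{LWA} for its use in machine learning.
For singular analytic potentials, \citet{WZa,WZb} study transitions and annealing between distinct components of the zero set, rather than motion within one.
Related limits arise in thin domains \citep{FW,EP}, and the decoupling of lobes is familiar from dumbbell domains \citep{HV}.
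Several of our techniques are classical. We estimate a Green function level by level as in \citet{BG}, and we adapt the iteration of \citet{DG} and the logarithmic estimate of \citet{Mos}. Tangential energies with respect to a measure go back to \citet{BBS}.

Two questions remain open.
\begin{itemize}
\item For a general unstable potential we prove tightness only. We do not know whether $X^\beta$, started from a fixed zero, always has a unique limit point.
\item All potentials are stable if $d\le2$, and some are unstable if $d\ge4$ (Remark~\ref{rem:four}). We do not know what happens for $d=3$.
\end{itemize}

\section{A Faber--Krahn inequality near the zero set}\label{sec:fk}

Fix $x_0\in V^{-1}(0)$. Constants in this section depend only on $V$ and $x_0$. The next result says that a function has large energy unless the mass of its support is close to one of a few critical values.

\begin{proposition}\label{prop:fk}
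There are constants $r_0,c,C,N>0$ and $\theta\in(0,1/2]$ with the following property. For all large $\beta$ and all $r\le r_0$, there is a set $\Sigma\subset\R$ of at most $N$ points such that, if $\psi\in C^1_c(U_r)$, $0\le\psi\le1$, and $\nu_\beta(\psi>0)\le e^{-k}$ with $k\in\R$, then
\begin{equation}\label{eq:fk1}
\int\psi^2d\nu_\beta\le Ce^{-c\dist(k,\Sigma)}\big(r^2\Ecal_\beta(\psi)+e^{-k}\big)+C\beta^{-2\theta}\Ecal_\beta(\psi).
\end{equation}
If in addition $\ell\le k\le\beta$, then
\begin{equation}\label{eq:fk2}
\int\psi^2d\nu_\beta\le C(k/\beta)^{2\theta}k^{-2}\,\Ecal_\beta(\psi).
\end{equation}
\end{proposition}

The proof uses two lemmas. For $t\in\R^n$, write $e^t=(e^{t_1},\dots,e^{t_n})$.

\begin{lemma}\label{lem:needle}
Let $P\subset\R^n$ be convex and open in its affine hull, and let $\omega$ be a finite measure on $P$ with a positive log-concave density. If $e^P$ has diameter at most $\rho$, then for every bounded function $g$ that is $C^1$ near $e^P$,
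\[
\inf_a\int_P(g(e^t)-a)^2d\omega\le n^2\rho^2\int_P|\nabla g(e^t)|^2d\omega .
\]
\end{lemma}

\begin{proof}
Exhaust $P$ by relatively compact convex sets. If the inequality fails on one of them, let $a$ be the mean of $g(e^t)$ there. The localization lemma \ref{A:loc} gives a segment with a log-concave weight $p$ on which the mean is still $a$ and the inequality still fails.

Along a segment $t(s)=t_0+sv$, the curve $e^{t(s)}$ has speed $(\sum_iv_i^2e^{2t_i(s)})^{1/2}$, which is log-convex in $s$. The weight with respect to arc length $z$ is $p$ divided by the speed, so it is a unimodal function $\tilde p(z)$. Each coordinate of the curve is monotone, so its length $L$ is at most $n\rho$. If $z_0$ is a mode, then
\[
\tilde p(z)(g(z)-g(z_0))^2\le L\,\tilde p(z)\Big|\int_{z_0}^z|g'|^2\Big|\le L\int|g'|^2\tilde p .
\]
Integrating over $z$ proves the inequality on the segment, a contradiction.
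\end{proof}

We will use that $\int g^2\le6\inf_a\int(g-a)^2$ whenever $g$ vanishes on at least half of the mass.
The second lemma controls the region where $\beta V$ is large.

\begin{lemma}\label{lem:hardy}
There are $r_0,k_0,C>0$ and $\theta\in(0,1/2]$ such that for $k\ge k_0$ and $\psi\in C^1_c(U_{r_0})$,
\[
\int\psi^2d\nu_\beta\le4\int_{\{\beta V<k\}}\psi^2d\nu_\beta+C(k/\beta)^{2\theta}k^{-2}\,\Ecal_\beta(\psi).
\]
\end{lemma}

\begin{proof}
Take a resolution $\pi$ of $V$ as in \ref{A:res}. In a chart where $V\circ\pi=\prod_{i\le d'}y_i^{2k_i}$, consider the vector field
\[
\xi=\sum_{i\le d'}\frac{y_i^{-2}}{\sum_{j\le d'}y_j^{-2}}\,\frac{y_i}{2k_i}\,\partial_i .
\]
It is Lipschitz, and $\xi(V\circ\pi)=V\circ\pi$. Its divergence with respect to the pullback of Lebesgue measure is bounded, since $\xi_i/y_i$ is bounded and the Jacobian is a monomial times a unit. Also $|\xi|\le C\min_{i\le d'}|y_i|\le C(V\circ\pi)^\theta$ if $\theta\le1/\sum_i2k_i$.
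These properties survive gluing by a partition of unity near the compact set $\pi^{-1}(x_0)$. As $\pi$ is proper, this gives a field over some ball $U_{r_0}$.
The divergence of $(\psi^2e^{-\beta V})\circ\pi\;\xi$ has integral zero, and therefore
\[
\int\beta V\psi^2d\nu_\beta\le C_1\int\psi^2d\nu_\beta+C_1\int V^\theta|\psi||\nabla\psi|\,d\nu_\beta .
\]
Let $I=\int(1+\beta V/k)\psi^2d\nu_\beta$. We have $1+\beta V/k\le\mathbf 1_{\{\beta V<k\}}+2\beta V/k$ and $V^{2\theta}\le(k/\beta)^{2\theta}(1+\beta V/k)$. Hence
\[
I\le\int_{\{\beta V<k\}}\psi^2d\nu_\beta+\frac{2C_1}kI+\frac{2C_1}k(k/\beta)^\theta\sqrt{I\,\Ecal_\beta(\psi)} .
\]
For $k\ge k_0=4C_1$, the terms containing $I$ on the right can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fk}]
\textit{Step 1: coordinates.}
Put $n=d+1$ and $\eps=k_0/\beta$. Resolve the function $(r,z)\mapsto r^2V(x_0+rz)$ near $\{0\}\times\{|z|\le1\}$.
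A factor of a monomial is a monomial times a unit, and at points where $r=0$ the unit in $r$ can be absorbed into a coordinate.
We thus get finitely many charts, with domains containing $[-3,3]^n$, in which $|r|$ is a constant multiple of a nonconstant monomial $|y^p|$, while $V(x_0+rz)\asymp|y^\gamma|$ and $|\det D\pi|\asymp|y^h|$.
By properness we may assume, decreasing $r_0$, that their cubes $(-1,1)^n$ cover $\pi^{-1}([0,r_0]\times\{|z|\le1\})$.

In an open orthant of a chart on which $r>0$, put $t_i=\log|y_i|$. Fixing the value of $r$ confines $t$ to a hyperplane $H$ with normal $p$. The map $t\mapsto x=x_0+rz$ is injective on $H\cap\{e^t\in(0,3)^n\}$. Since $dr=r\,d\langle p,t\rangle$, its Jacobian is comparable to the density of
\[
\omega(dt)=r^{d-1}e^{\sum_i(h_i+1)t_i}\,dt\quad\text{on }H .
\]

\textit{Step 2: cells.}
For dyadic $\rho\le1/2$, cut $(0,1]^n$ into $\rho^{-n}$ relatively closed cubes $J$ of side $\rho$. A \emph{cell} of size $\rho$ is a nonempty polyhedron
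\[
P=\{t\in H\colon e^t\in J,\ e^{\langle\gamma,t\rangle}\le C_0\eps\}.
\]
For a suitable $C_0$, the images of these cells, over all charts and orthants, cover $U_r\cap\{V<\eps\}$ up to a nullset.
Let $P^\delta$ be the open $\delta$-neighborhood of $P$ in $H$, and put $P^*=P^\rho$.
The sets $e^{P^*}$ lie in $(0,3)^n$, have diameter at most $C\rho$, and have bounded overlap. On the image of $P^*$ we have $V\le C\eps$, so $\nu_\beta$ and $\omega$ are comparable there.

\textit{Step 3: masses of cells.}
Put two cells in the same class if they have the same chart and orthant, and their cubes touch the same coordinate hyperplanes. The number of classes is bounded by a constant $N$. In each class choose a cell $P_0$ of the largest size that occurs, and let $\Sigma$ be the set of numbers $-\log\omega(P_0^*)$.

Let $P$ be a cell of size $\rho$ in the class of $P_0$. Both are defined by the same linear forms, with right-hand sides that differ by at most $\log(1/\rho)$. By Hoffman's bound \ref{A:hof}, $P^*\subset P_0^R$ and $P_0^*\subset P^R$ with $R=C\log(1/\rho)$.
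For any set $E\subset H$, the balls of radius $\rho/2$ around a maximal $\rho$-separated subset of $E$ are disjoint and lie in $E^\rho$, and those of radius $R+\rho$ cover $E^R$. Hence $\omega(E^R)\le(CR/\rho)^de^{CR}\omega(E^\rho)$. It follows that for a constant $A$,
\begin{equation}\label{eq:masses}
\rho^A\omega(P_0^*)\le\omega(P^*)\le\rho^{-A}\omega(P_0^*).
\end{equation}

\textit{Step 4: proof of \eqref{eq:fk1}.}
Let $\Lambda=\dist(k,\Sigma)$. The left-hand side is at most $e^{-k}$, so we may assume $\Lambda$ is large. Take the smallest dyadic $\rho$ with $\rho^{A+n+2}\ge e^{-\Lambda}$.
By \eqref{eq:masses}, each cell of size $\rho$ satisfies either $\omega(P^*)\le\rho^{n+2}e^{-k}$ or $\omega(P^*)\ge\rho^{-n-2}e^{-k}$.
The cells of the first kind have total mass at most $C\rho^2e^{-k}$.
For a cell of the second kind, $\psi$ vanishes on half of the mass of $P^*$, and we apply Lemma~\ref{lem:needle} to $g(y)=\psi(x_0+rz(y))$ with $r$ frozen. Since $|\nabla g|\le Cr|\nabla\psi|$, summing over cells gives
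\[
\int_{\{V<\eps\}}\psi^2d\nu_\beta\le C\rho^2\big(r^2\Ecal_\beta(\psi)+e^{-k}\big).
\]
Lemma~\ref{lem:hardy} at level $k_0$ now yields \eqref{eq:fk1}.

\textit{Step 5: proof of \eqref{eq:fk2}.}
Tile $\R^d$ by cubes of side $1/\beta$. On a cube that meets $U_{r_0}\cap\{\beta V<k/2\}$, the weight $e^{-\beta V}$ varies by a bounded factor, and the mass is at least $c\beta^{-d}e^{-k/2}\ge2e^{-k}$. The Poincar\'e inequality on these cubes gives $\int_{\{\beta V<k/2\}}\psi^2d\nu_\beta\le C\beta^{-2}\Ecal_\beta(\psi)$. Apply Lemma~\ref{lem:hardy} at level $k/2$, and note that $\beta^{-2}\le(k/\beta)^{2\theta}k^{-2}$.
\end{proof}

\section{Tightness}\label{sec:tight}

We pass from integral bounds to pointwise ones as follows. Let $b(x)$ be the ball of radius $\beta^{-2}$ around $x$, for $x$ in a bounded set. If $|u|\le L$ and $|\Lcal_\beta u|\le L$ within distance $1/\beta$ of $x$, then
\begin{equation}\label{eq:point}
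\osc_{b(x)}u\le CL/\beta,\qquad\text{while}\qquad\nu_\beta(b(x))\ge c\beta^{-2d}e^{-\beta V(x)} .
\end{equation}
Indeed, after dilation by $\beta$ the drift is bounded, and \ref{A:grad} gives $|\nabla u|\le CL\beta$ on $b(x)$.

\begin{lemma}\label{lem:confine}
For every bounded open set $D$ and every $T$, uniformly in $x\in\overline D$,
\[
\P_x\Big(\sup_{t\le T\wedge\zeta}\beta V(X^\beta_t)\ge\beta V(x)+\ell\Big)\to0,\qquad\beta\to\infty .
\]
\end{lemma}

\begin{proof}
Let $h=\beta V(x)+\ell$, let $\sigma$ be the hitting time of $\overline D\cap\{\beta V\ge h\}$, and let $v(z)=\E_ze^{-\sigma}$ be the $1$-equilibrium potential of that set \citep[Sections~2.1 and~4.2]{FOT}.
Comparing $v$ with $\phi\,\chi(\beta V-h+2)$, where $\phi$ is a fixed cutoff equal to one near $\overline D$, gives $\int v^2d\nu_\beta\le C\beta^2e^{-h}$.
Since $\Lcal_\beta v=v$ within distance $1/\beta$ of $x$, \eqref{eq:point} gives $v(x)\le C/\beta+C\beta^{d+1}e^{-\ell/2}$. Finally, $\P_x(\sigma\le T)\le e^Tv(x)$.
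\end{proof}

The next lemma is the core of the tightness proof.

\begin{lemma}\label{lem:green}
Let $x_n\to x$, where $x$ lies in a fixed compact subset of $V^{-1}(0)$. Let $\mathbf e$ be an independent exponential time of rate $\alpha\ge2$. Then for $0<\eta\le1$,
\[
\limsup_{n\to\infty}\P(|X^n_{\mathbf e}-x_n|\ge\eta)\le C\eta^{-1}\sqrt{(\log\alpha)/\alpha}.
\]
Moreover, $\sigma_n=\inf\{t\colon\beta V(X^n_t)\le2\ell\}$ tends to zero in probability.
\end{lemma}

\begin{proof}
By compactness we may assume $x\in U_{r_0/2}$ and $\eta\le r_0/2$, with $U=U_{r_0}$ as in Proposition~\ref{prop:fk}.
Let $p$ be a smooth probability density with respect to $\nu_\beta$, supported in $b(x_n)$ and bounded by $e^{\beta V(x_n)+\ell}$.
Let $G$ solve $(\alpha-\Lcal_\beta)G=p$ in $U$, with $G=0$ on $\partial U$.
Then $0\le G\le\sup p$ and $\alpha\int G\,d\nu_\beta\le1$. Testing the equation with $G\wedge s$ gives
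\begin{equation}\label{eq:flux}
\int_{\{G\le s\}}|\nabla G|^2d\nu_\beta\le s,\qquad s>0 .
\end{equation}
For $k\in\mathbb Z$, put $T_k=\int_{\{e^k<G\le e^{k+1}\}}G\,d\nu_\beta$. By \eqref{eq:flux} and Cauchy--Schwarz,
\[
\int|\nabla G|\,d\nu_\beta\le\sum_k\sqrt{eT_k},\qquad\sum_kT_k\le1/\alpha .
\]
The function $\psi_k=\chi(e^{-k}G)$ belongs to $C^1_c(U)$. It satisfies $\nu_\beta(\psi_k>0)\le e^{-k}$, $\Ecal_\beta(\psi_k)\le Ce^{-k}$, and $T_k\le e^{k+1}\int\psi_k^2d\nu_\beta$. So Proposition~\ref{prop:fk} gives
\[
T_k\le Ce^{-c\dist(k,\Sigma)}+C\beta^{-2\theta}\ \text{ for all }k,\qquad
T_k\le C(k/\beta)^{2\theta}k^{-2}\ \text{ for }\ell\le k\le\beta .
\]
In addition, $T_k\le Ce^k$, and $T_k=0$ for $k>\beta V(x_n)+\ell$. Hence
\begin{equation}\label{eq:tails}
\sum_{|k|\ge\ell}\sqrt{T_k}\le C(V(x_n)+\ell/\beta)^\theta+Ce^{-\ell/2}\to0 .
\end{equation}
At most $C\log\alpha$ integers lie within distance $c^{-1}\log\alpha$ of $\Sigma$. By Cauchy--Schwarz, they contribute at most $C\sqrt{(\log\alpha)/\alpha}$ to $\sum\sqrt{T_k}$. The other integers with $|k|<\ell$ contribute at most $C\alpha^{-1/2}+C\ell\beta^{-\theta}$. Thus
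\begin{equation}\label{eq:length}
\limsup_n\int|\nabla G|\,d\nu_\beta\le C\sqrt{(\log\alpha)/\alpha}.
\end{equation}

For $0\le\phi\le1$, let $u(z)=\E_z[\phi(X^\beta_{\mathbf e});\,\mathbf e<\zeta_U]$, where $\zeta_U$ is the exit time from $U$. By \eqref{eq:point} and symmetry,
\[
u(x_n)=\int up\,d\nu_\beta+o(1)=\alpha\int\phi\,G\,d\nu_\beta+o(1).
\]
First take $\phi$ smooth and supported within distance $\eta/2$ of $x$, with $\phi(x)=1$ and $|\nabla\phi|\le4/\eta$. Then $\alpha\int\phi G\,d\nu_\beta=\int\phi p\,d\nu_\beta-\int\nabla\phi\cdot\nabla G\,d\nu_\beta$. So \eqref{eq:length} proves the first claim, and also that $\limsup_n\P(\mathbf e\ge\zeta_U)\to0$ as $\alpha\to\infty$.

Next take $\phi=\mathbf 1_{\{\beta V>2\ell\}}$. Then $\int\phi G\,d\nu_\beta\le\sum_{k\ge\ell}T_k+Ce^{-\ell}\to0$ by \eqref{eq:tails}. Since $(1-e^{-\alpha t})\P(\sigma_n>t)\le u(x_n)+\P(\mathbf e\ge\zeta_U)$, the second claim follows by letting $n\to\infty$ and then $\alpha\to\infty$.
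\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $D'$ be the $3$-neighborhood of $D$, and put $K_n=\overline{D'}\cap\{V\le V(x_n)+\ell/\beta\}$. By Lemma~\ref{lem:confine}, on bounded time intervals $X^n$ stays in $K_n$ until it leaves $D'$, with probability tending to one. So all limit points take values in $V^{-1}(0)$.

Lemma~\ref{lem:green} holds along all sequences, so its bound, call it $\delta$, holds uniformly over starting points in $K_n$.
Let $\sigma$ be the first time at which $|X^n-x_n|=2\eta$. The strong Markov property and the lack of memory of $\mathbf e$ give $(1-\delta)\limsup_n\P(\sigma<\mathbf e)\le\delta$, and hence $\limsup_n\P(\sigma<\mathbf e)\le2\delta$.
With $\alpha=1/t$ we have $\P(\sigma\le t)\le e\,\P(\sigma<\mathbf e)$, which proves \eqref{eq:modulus}.

In the same way, \eqref{eq:modulus} holds uniformly over starting points in $K_n\cap\overline D$. By the strong Markov property, increments of $X^n_{\cdot\wedge\zeta}$ over time intervals of vanishing length that begin at bounded stopping times tend to zero in probability. This is the tightness criterion of \citet{Ald}.
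\end{proof}

\section{The limiting process}\label{sec:limit}

We identify the limit through its resolvent. The main point is that a continuous limit of functions with bounded energy lies locally in $\Fcal_\tau$, and not just in some larger Sobolev space.

Fix a type $\tau$ and write $\mu=\mu_\tau$. Let $U$ be a closed ball containing a neighborhood of $\overline D$. Apply \ref{A:lip} to the union of $U\times\{0\}$ and the graph of $V|_U$, compatibly with these two sets and with the members of $\Scal_\tau$.
This partitions $Z_\tau$ into finitely many connected manifolds, which we call \emph{pieces}. The union $Z^j$ of the pieces of dimension at most $j$ is closed in $Z_\tau$.

\begin{lemma}\label{lem:fields}
Every smooth compactly supported tangent field on a piece extends to a Lipschitz field $\xi$ with compact support in $D_\tau$ that is tangent to all pieces and satisfies $|\xi\cdot\nabla V|\le CV$. Its flow $\Phi_t$ preserves each piece, and $(\Phi_t)_*\mu\le C\mu$ for $|t|\le1$.
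\end{lemma}

\begin{proof}
Extend the field by zero to the skeleton of the same dimension, and then extend it by \ref{A:lip}. The last component of the extension is $0$ at $(x,0)$. At $(x,V(x))$ the extension has the form $(\xi(x),\xi(x)\cdot\nabla V(x))$. The Lipschitz property thus gives $|\xi\cdot\nabla V|\le CV$. Now multiply $\xi$ by a cutoff.

By uniqueness of trajectories, the set of times that a trajectory spends in a given piece is open. As $Z_\tau$ is closed in $D_\tau$, each piece is preserved.
For $|t|\le1$, the map $\Phi_t$ is uniformly bi-Lipschitz and $V\circ\Phi_t\asymp V$. Hence $(\Phi_t)_*\nu_\beta\le C\nu_{\beta/C}$, and the last claim follows from \eqref{eq:vague}.
\end{proof}

\begin{lemma}\label{lem:gradient}
On each piece, $\mu$ is either zero or has a positive locally Lipschitz density; in the second case we call the piece \emph{charged}.
Suppose $u_n\in C^1(D_\tau)$ are uniformly bounded and converge continuously on $Z_\tau$ to $u$, and that $c_{\beta_n}\nabla u_n\,\nu_{\beta_n}\to F\mu$ vaguely with $F\in L^2_{\rm loc}(\mu)$.
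Then on each charged piece $S$ we have $u\in H^1_{\rm loc}(S)$, and its gradient $\nabla^\top u$ is the tangential part of $F$.
\end{lemma}

\begin{proof}
Take $\xi$ as in Lemma~\ref{lem:fields}, and put $b_n=\dv\xi-\beta_n\xi\cdot\nabla V$. Since $|b_n|\nu_{\beta_n}\le C\nu_{\beta_n/2}$, a subsequence of $c_{\beta_n}b_n\nu_{\beta_n}$ converges vaguely to $b\mu$ with $b$ bounded. Integrating by parts and passing to the limit gives
\begin{equation}\label{eq:ibp}
\int\phi\,\xi\cdot F\,d\mu=-\int u\,(\xi\cdot\nabla\phi+b\phi)\,d\mu,\qquad\phi\in C^1_c(D_\tau).
\end{equation}
The same identity holds with $u=1$ and $F=0$.

Let $\phi$ be supported near a point of a piece $S$. There $g=\dist(\cdot,S)^2$ is $C^1$, and $|\xi\cdot\nabla g|\le Cg$ because $\xi$ is Lipschitz and tangent to $S$. Replace $\phi$ by $\phi\,(1-\chi(g/\delta))$ and let $\delta\to0$. The term in which the cutoff is differentiated is at most $C\mu(\supp\phi\cap\{0<g\le\delta\})\to0$. So \eqref{eq:ibp} holds with $\mu|_S$ in place of $\mu$.

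Write $\varrho$ for $\mu|_S$ in local coordinates on $S$, and choose $\xi=\partial_i$ there. In the sense of distributions, we obtain
\[
\partial_i\varrho=b\varrho,\qquad\partial_i(u\varrho)=(\xi\cdot F+ub)\varrho .
\]
By the first identity, the mollifications of $\varrho$ satisfy $|\nabla\varrho_\delta|\le C\varrho_\delta$. As $S$ is connected, this proves the first claim. On a charged piece, the second identity then gives $\partial_iu=\xi\cdot F$.
\end{proof}

Let $\Hcal_\tau$ be the Hilbert space of all $u\in L^2(\mu)$ that lie in $H^1_{\rm loc}$ on each charged piece and have $\int|\nabla^\top u|^2d\mu<\infty$.
A charged piece has the same dimension as the member of $\Scal_\tau$ that contains it. So $\nabla f=\nabla^\top f$ holds $\mu$-a.e.\ for $f\in\Dcal_\tau$, and $\Fcal_\tau$ is the closure of $\Dcal_\tau$ in $\Hcal_\tau$.
For $u\in\Hcal_\tau$, the truncations $u^\eta=\operatorname{sgn}(u)(|u|-\eta)_+$ converge to $u$ in $\Hcal_\tau$ as $\eta\to0$.

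\begin{lemma}\label{lem:HW}
$\Hcal_\tau\cap C_c(Z_\tau)\subset\Fcal_\tau$.
\end{lemma}

\begin{proof}
First let $f\in C^1_c(D_\tau)$, and let $K\subset D_\tau$ be a compact subanalytic neighborhood of its support. Apply \ref{A:DL} to a Whitney stratification of $Z_\tau\cap K$ that refines $\Scal_\tau$. This gives uniformly Lipschitz functions in $\Dcal_\tau$, supported in $K$, that converge uniformly to $f$. They converge weakly in $\Hcal_\tau$, so $f\in\Fcal_\tau$.

We show by downward induction on $j$ that $u\in\Hcal_\tau\cap C_c(Z_\tau)$ belongs to $\Fcal_\tau$ if its support misses $Z^{j-1}$. This is trivial for $j=d+1$, and $j=0$ is the lemma.
Assume it for $j+1$. By truncation, $\Fcal_\tau$ then contains every element of $\Hcal_\tau\cap C_c(Z_\tau)$ that vanishes on $Z^j$.

Now let $\supp u$ miss $Z^{j-1}$. Using a partition of unity, we may assume that $\supp u\cap Z^j$ lies in a coordinate patch of a $j$-dimensional piece $S$.
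Extend the coordinate fields from a neighborhood of this set by Lemma~\ref{lem:fields}, and let $\Phi^1,\dots,\Phi^j$ be the flows.
Let $u_\delta$ be the average of $u\circ\Phi^1_{t_1}\circ\dots\circ\Phi^j_{t_j}$ against a smooth mollifier supported in $\{|t|<\delta\}$; if $j=0$, put $u_\delta=u$.
By Lemma~\ref{lem:fields}, the $u_\delta$ are bounded in $\Hcal_\tau$. They converge to $u$ uniformly, and hence weakly in $\Hcal_\tau$.
The restriction of $u_\delta$ to $Z^j$ is a $C^1$ function with compact support in the patch, so it agrees on $Z^j$ with some $f\in C^1_c(D_\tau)$.
Both $f$ and $u_\delta-f$ belong to $\Fcal_\tau$. Hence so do $u_\delta$ and $u$.
\end{proof}

To avoid boundary conditions, we kill at rate $q=\dist(\cdot,\partial D)^{-3}$. Given $\alpha>0$ and $f\in C_0(Z)$, call $u\in C_0(Z)$ a \emph{solution} if for every type $\tau$ we have $\phi u\in\Hcal_\tau$ for all $\phi\in C^1_c(D_\tau)$, and
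\begin{equation}\label{eq:weak}
\int\big(\nabla^\top u\cdot\nabla^\top g+(\alpha+q)ug\big)d\mu_\tau=\int fg\,d\mu_\tau,\qquad g\in\Dcal_\tau .
\end{equation}
By Lemma~\ref{lem:HW}, \eqref{eq:weak} extends to all $g\in\Hcal_\tau\cap C_c(Z_\tau)$. Here one multiplies the approximating functions by an element of $\Dcal_\tau$ that equals one near $\supp g$ \citep[Lemma~B.2]{Lar}.
Let $Z_{\le\tau}$ be the union of $Z_\tau$ and all deeper strata. It is closed in $Z$.

\begin{lemma}\label{lem:unique}
If $f=0$ on $Z_{\le\tau}$, then every solution vanishes on $Z_{\le\tau}$. In particular, solutions are unique.
\end{lemma}

\begin{proof}
By induction on the type, we may assume that $u$ vanishes on the deeper strata. Then $u^\eta|_{Z_\tau}$ has compact support. Taking $g=u^\eta$ in \eqref{eq:weak} gives $u^\eta=0$ $\mu_\tau$-a.e. Since $u$ is continuous and $\mu_\tau$ has full support, $u=0$ on $Z_\tau$.
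\end{proof}

Put $M_t=\exp(-\int_0^tq(X_s)ds)\mathbf 1_{\{t<\zeta\}}$ and
\[
R^\beta_\alpha f(x)=\E_x\int_0^\infty e^{-\alpha t}M_tf(X^\beta_t)\,dt .
\]
For $f\in C_0(D)$, this is a bounded $C^1$ weak solution of $(\alpha+q-\Lcal_\beta)u=f$ in $D$. It is $C^2$ if $f$ is smooth.

Suppose $x\in Z$ has distance $2\eta$ from $\partial D$, with $\eta$ small. By \eqref{eq:modulus}, $X^n$ stays within distance $\eta$ of $x$ up to time $\eta^{5/2}$, outside an event of limiting probability $O(\eta^{1/5})$. By that time $M\le\exp(-\eta^{-1/2}/27)$. Therefore
\begin{equation}\label{eq:bdry1}
\limsup_{\beta\to\infty}|R^\beta_\alpha f(x)|\to0\quad\text{as }x\to\partial D\text{ in }Z .
\end{equation}
Using the strong Markov property and Lemma~\ref{lem:confine}, we also get, for any $x_n\to x\in Z$,
\begin{equation}\label{eq:bdry2}
\lim_{\eta\to0}\limsup_{n\to\infty}\E\Big[M_T;\ \min_{t\le T}\dist(X^n_t,\partial D)<\eta\Big]=0 .
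\end{equation}
By \eqref{eq:bdry2}, the product of $M_T$ with a bounded continuous functional can be approximated in mean by test functionals, uniformly for large $n$. So stability implies that
\begin{equation}\label{eq:R}
R^{\beta_n}_\alpha f(x_n)-R^{\beta_n}_\alpha f(x)\to0\quad\text{for all }\alpha>0,\ f\in C_0(D),\ \beta_n\to\infty,\ x_n\to x\in Z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Convergence to a family $(\P_x)$ clearly implies stability. We derive the convergence and (i)--(iii) from \eqref{eq:R} alone. This also shows that \eqref{eq:R} is equivalent to stability.

\textit{Step 1: resolvents.}
Let $u_n=R^{\beta_n}_\alpha f$. By \eqref{eq:R} and the Arzel\`a--Ascoli argument, a subsequence converges continuously on $Z$ to some $u$, and $u\in C_0(Z)$ by \eqref{eq:bdry1}.
Testing the equation for $u_n$ with $\phi^2u_n$, where $\phi\in C^1_c(D_\tau)$, shows that $c_{\beta_n}\int\phi^2|\nabla u_n|^2d\nu_{\beta_n}$ is bounded.
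Along a further subsequence, $c_{\beta_n}\nabla u_n\,\nu_{\beta_n}\to F\mu_\tau$ with $F\in L^2_{\rm loc}(\mu_\tau)$.
Passing to the limit in the equation and using Lemma~\ref{lem:gradient}, we see that $u$ is a solution.
By Lemma~\ref{lem:unique}, the whole sequence converges, and the limit $R_\alpha f$ depends only on $\alpha$ and $f|_Z$.

\textit{Step 2: laws.}
For $f_1,\dots,f_k\in C_0(D)$ and $T_i=t_1+\dots+t_i$, the Markov property gives
\[
\int_{\R_+^k}e^{-\sum_i\alpha_it_i}\,\E\Big[M_{T_k}\prod_if_i(X^n_{T_i})\Big]dt
=R^{\beta_n}_{\alpha_1}\big(f_1R^{\beta_n}_{\alpha_2}(f_2\cdots R^{\beta_n}_{\alpha_k}f_k)\big)(x_n).
\]
By Step~1, Lemma~\ref{lem:confine}, and induction on $k$, the right-hand side converges to the corresponding expression with $R_{\alpha_i}$, evaluated at $x$.
By Theorem~\ref{thm:tight}, a subsequence of the stopped processes converges weakly to some $X$. By \eqref{eq:bdry2}, the left-hand side converges to the same expression for $X$.
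These Laplace transforms determine the law of $X$ weighted by $M_T$, for each $T$. Since $M_T>0$ on $\{T<\zeta\}$, they determine the law $\P_x$ of $X$ killed at $\zeta$. Hence $X^n$ converges in $D$ to $(X,\P_x)$.

The product form of the transforms says that $X$, killed at rate $q$, is Markov with resolvent $R_\alpha$. Dividing by the multiplicative functional $M$ shows that $X$ is Markov.
The map $x\mapsto\E_xF(X)$ is continuous because the convergence holds along all sequences $x_n\to x$. This implies the strong Markov property and proves~(i).

\textit{Step 3: strata.}
By Lemma~\ref{lem:unique} and path continuity, the process started in $Z_{\le\tau}$ stays there until $\zeta$. The strong Markov property at the hitting times of these finitely many closed sets gives~(ii).

Let $f\in C_c(D_\tau)$ and $u=R_\alpha f$. By (ii), $u|_{Z_\tau}$ is the resolvent of $X$ killed at rate $q$ and on leaving $Z_\tau$, applied to $f$.
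As $u$ vanishes on the deeper strata, we may take $g=u^\eta$ in \eqref{eq:weak}. This bounds $u^\eta$ in $\Fcal_\tau\cap L^2(q\mu_\tau)$, so $u|_{Z_\tau}$ lies in that space.
By \eqref{eq:weak} and \citet[Theorems~6.1.1 and~6.1.2]{FOT}, $u|_{Z_\tau}$ agrees $\mu_\tau$-a.e.\ with the resolvent of $X^\tau$ killed at rate $q$, applied to $f$. Dividing by $M$ again gives~(iii).
\end{proof}

\section{Potentials without bottlenecks}\label{sec:stable}

We now show that \eqref{eq:P} gives a continuity estimate that is uniform in $\beta$. The proof is a De Giorgi iteration with two kinds of steps. Proposition~\ref{prop:fk} provides cheap steps away from the critical masses, and \eqref{eq:P} is used at most $N$ times to get past them.

\begin{proposition}\label{prop:dg}
Suppose $V$ has no bottleneck at $x_0$. Let $u_n$ be $C^2$ functions with $|u_n|\le1$ and $|\Lcal_{\beta_n}u_n|\le1$ on a fixed neighborhood of $x_0$. Then $u_n(x_n)-u_n(x_0)\to0$ whenever $x_n\to x_0$.
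\end{proposition}

\begin{proof}
Put $\gamma=(8K)^{-2N}/4$. We will find $c_*>0$ such that for every small $r$,
\begin{equation}\label{eq:decay}
\osc_{U_{\gamma r/2}\cap\{\beta V\le2\ell\}}u_n\le(1-c_*)\osc_{U_r}u_n+r^2+o(1),\qquad n\to\infty .
\end{equation}
This suffices. Indeed, let $\Omega=\lim_{r\to0}\limsup_n\osc_{U_r}u_n$. Along a subsequence, there are $x_n,x_n'\to x_0$ with $u_n(x_n)-u_n(x_n')\to\Omega$.
By Lemma~\ref{lem:green} and \eqref{eq:modulus}, the process started from either point reaches $\{\beta V\le2\ell\}$ in time $o(1)$ and before leaving $U_{\gamma r/2}$, with probability tending to one.
Dynkin's formula and \eqref{eq:decay} give $\Omega\le(1-c_*)\Omega$ upon letting $r\to0$. Thus $\Omega=0$.

\textit{Step 1: the energy estimate.}
Write $u=u_n$, let $a$ and $b$ be its infimum and supremum over $U_r$, and put $\eps=k_0/\beta$.
Consider the radii $s_j=(8K)^{-j}r$, $1\le j\le2N$. Call $s_j$ \emph{good} if $u\ge(a+b)/2$ on at least half of the volume of $U_{s_j}\cap\{V<\eps\}$. Replacing $u$ by $-u$ if necessary, at least $N$ radii are good.
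The function
\[
w=\log\frac{(b-a)/2+r^2}{u-a+r^2}
\]
satisfies $\Lcal_\beta w\ge|\nabla w|^2-r^{-2}$ in $U_r$. Multiply by $\phi^2\chi((w-h)/\delta)$ with $\phi\in C^1_c(U_r)$, integrate by parts, and let $\delta\to0$. This gives
\begin{equation}\label{eq:cacc}
\int_{\{w>h\}}\phi^2|\nabla w|^2d\nu_\beta\le\int_{\{w>h\}}\big(2r^{-2}\phi^2+4|\nabla\phi|^2\big)d\nu_\beta .
\end{equation}
Define $k(s,h)=-\log\nu_\beta(U_s\cap\{w>h\})$ for $s\le r$ and $h\ge0$, and write $k=k(s,h)$.

\textit{Step 2: small steps.}
For $\delta<s/r$, let $\psi=\phi\,\chi((w-h)/\delta)$, where $\phi$ is a cutoff between $U_{s-\delta r}$ and $U_s$. By \eqref{eq:cacc}, $\Ecal_\beta(\psi)\le C\delta^{-4}r^{-2}e^{-k}$. So by \eqref{eq:fk1}, for a suitable constant $C_2$,
\begin{equation}\label{eq:small}
k(s-\delta r,h+\delta)\ge k+1\quad\text{if}\quad\delta=C_2\big(e^{-c\dist(k,\Sigma)}+\beta^{-2\theta}r^{-2}\big)^{1/4}<s/r .
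\end{equation}

\textit{Step 3: large steps.}
Let $s'$ be a good radius with $2Ks'\le s$, and let $f=\chi((w-h)/A)$ with $A\ge1$. By \eqref{eq:cacc}, $\int_{U_{Ks'}}|\nabla f|^2d\nu_\beta\le C(As')^{-2}e^{-k}$.
As $f$ vanishes on half of $U_{s'}\cap\{V<\eps\}$, \eqref{eq:P} bounds the integral of $f^2$ over that set by $CA^{-2}e^{-k}$.
Apply Lemma~\ref{lem:hardy} at level $k_0$ to $\phi f$, where $\phi$ is a cutoff between $U_{s'/2}$ and $U_{s'}$. We get
\[
e^{-k(s'/2,\,h+A)}\le C\big(A^{-2}+\beta^{-2\theta}s'^{-2}\big)e^{-k}.
\]
So for each $\Lambda$ there is $A$, independent of $r$, such that for large $\beta$,
\begin{equation}\label{eq:large}
k(s'/2,h+A)\ge k+2\Lambda+1 .
\end{equation}

\textit{Step 4: iteration.}
Start from $(s,h)=(r,0)$, where $k\ge0$ as $r$ is small. If $\dist(k,\Sigma)>\Lambda$, take the step \eqref{eq:small}. Otherwise take the step \eqref{eq:large} with the largest unused good radius. Stop when $k\ge3\ell$.

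Each large step carries $k$ beyond the $\Lambda$-neighborhood of a point of $\Sigma$, so there are at most $N$ of them. There are at most $3\ell+1$ small steps, and their values of $k$ are $1$-separated. Their values of $\delta$ therefore sum to at most $Ce^{-c\Lambda/4}+o(1)$. Fix $\Lambda$, independently of $r$, so that this is less than $\gamma$ for large $\beta$.
Then all steps are admissible: before the first large step the radius stays above $r/4=2Ks_1$, and between a large step at $s_j$ and the next one it stays above $s_j/2-\gamma r\ge s_j/4=2K(8K)^{-j-1}r$.
At the end, $s\ge\gamma r$ and $h\le h_*=NA+1$. Hence
\[
\nu_\beta(U_{\gamma r}\cap\{w>h_*\})\le e^{-3\ell}.
\]
If $z\in U_{\gamma r/2}$ and $\beta V(z)\le2\ell$, then by \eqref{eq:point} the ball of radius $\beta^{-2}$ around $z$ contains a point where $w\le h_*$, and $u(z)\ge a+e^{-h_*}(b-a)/2-r^2-o(1)$. This is \eqref{eq:decay}.
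\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Proposition~\ref{prop:dg} gives \eqref{eq:R} for $f\in C^\infty_c(D)$, and hence for $f\in C_0(D)$. This proves the first claim.
It remains to verify \eqref{eq:P}. The condition is unchanged by $C^1$ changes of coordinates and by replacing $V$ with a comparable function.

\textit{Case (a).}
Let $\Omega=\{y\in(-r,r)^d\colon\max_\alpha|y^\alpha|<\eps\}$. In logarithmic coordinates, the part of $\Omega$ in the positive orthant is convex, and Lebesgue measure is log-concave. Lemma~\ref{lem:needle} gives a Poincar\'e inequality there with constant $Cr^2$.
Let $\sigma_i$ flip the sign of $y_i$. For any weight on $(-r,r)^d$ that is even in $y_i$ and nonincreasing in $|y_i|$, integration along the $i$th coordinate gives
\begin{equation}\label{eq:reflect}
\int(f-f\circ\sigma_i)^2\le4r^2\int(\partial_if)^2 .
\end{equation}
Applied to the weight $\mathbf 1_\Omega$, this extends the Poincar\'e inequality to $\Omega$ and proves \eqref{eq:P}.

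Newton nondegeneracy \citep{Var} means that no polynomial attached to a compact face of the Newton polyhedron has a critical point in $(\R\setminus\{0\})^d$. These polynomials are nonnegative, so they then have no zeros there. Thus $V\asymp\max_\alpha|y^\alpha|$, with $\alpha$ ranging over the vertices, along every analytic arc that tends to the origin within $(\R\setminus\{0\})^d$. By curve selection, the same holds near the origin.

\textit{Case (b).}
The case $d=1$ is part of (a). For $d=2$, choose linear coordinates $(x,y)$ centered at $x_0$ such that $V(0,\cdot)$ vanishes to the same order $n$ as $V$.
By the Weierstrass and Puiseux theorems, $V\asymp\prod_{i=1}^n|y-\varphi_i(x)|$ near the origin for $x>0$, where the $\varphi_i$ are convergent complex Puiseux series of order at least one.
The functions $g_j=\operatorname{Re}\varphi_j$ are Lipschitz, and $|\varphi_i-g_j|\asymp x^{a_{ij}}$ with $a_{ij}\in[1,\infty]$. Put
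\[
V_j(x,z)=\prod_{i=1}^n\max(|z|,x^{a_{ij}}).
\]
Then $V(x,g_j(x)+z)\le CV_j(x,z)$. The reverse bound holds if $g_j(x)$ is nearest to $y=g_j(x)+z$ among the $g_i(x)$, because then $|z|\le|y-\varphi_i|$ and $|\varphi_i-g_j|\le2|y-\varphi_i|$.
So for small $\eps$, the sets
\[
\Omega_j=\{(x,g_j(x)+z)\colon0<x<r,\ V_j(x,z)<C\eps\}
\]
cover $U_r\cap\{V<\eps,\,x>0\}$ and lie in $U_{C'r}\cap\{V<C'\eps\}$.

Each $\Omega_j$ has the form $\{0<x<x_j,\ |z|<w(x)\}$ with $w$ continuous and nonincreasing. The width $w$ equals $w_0=(C\eps)^{1/n}$ for $x<w_0$, and is piecewise a multiple of a power of $x$ with bounded exponent. Hence $|w'|\le Cw_0/x\le C$ for $x>w_0$.
Let $\bar f(x)=\frac12\int_{-1}^1f(x,g_j(x)+tw(x))dt$. Then $\int w|\bar f'|^2dx\le C\int_{\Omega_j}|\nabla f|^2$. Since $w$ is nonincreasing,
\[
\int w\,(\bar f-\bar f(0))^2dx\le r^2\int w|\bar f'|^2dx .
\]
Together with the Poincar\'e inequality on vertical segments, this gives $\int_{\Omega_j}(f-\bar f(0))^2\le Cr^2\int_{\Omega_j}|\nabla f|^2$.
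The number $\bar f(0)$ is the mean of $f(0,\cdot)$ over $(-w_0,w_0)$. It is the same for all $j$ and, using the same constant in $w_0$, for the half-plane $x<0$. This proves \eqref{eq:P}.

\textit{Case (c).}
As in \citet{AW}, we first reduce to $V\asymp|u|^2+\|W_2W_1\|^2$ at the origin, with smaller matrices, new coordinates $u$, and further coordinates on which the right-hand side does not depend.
Suppose a column of $W_1$, say the first, is nonzero at $x_0$. A change of basis in the middle layer, depending analytically on that column, turns it into $e_1$.
Let $b$ and $m$ be the first columns of $W_2$ and $M$. The first column of $W_2W_1-M$ is then $b-m$, which we include in $u$. Modulo $u$, the other columns are $ma^\top+W_2'W_1'-M'$, where $a^\top$ is the rest of the first row of $W_1$ and primes denote the remaining blocks.
If $m=0$, this is a smaller problem of the same kind. If not, rotate $m$ to a multiple of $e_1$. The first row of this matrix can then replace $a$ as a set of coordinates, which we include in $u$, and the other rows form a smaller problem.
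Repeat this, transposing if necessary, until both factors vanish at $x_0$.

Now let $W_2$ be $p\times h$. Write $W_2=O\operatorname{diag}(s)O'^\top$ and $W_1=O'A$, where $O\in SO(p)$, $O'\in SO(h)$, and $s_1>\dots>s_{k-1}>|s_k|$ with $k=p\wedge h$. We require $s_k>0$ unless $p=h$.
Up to a constant, Lebesgue measure is the image of
\[
dO\,dO'\,\prod_{i<j}(s_i^2-s_j^2)\prod_i|s_i|^{|p-h|}\,ds\,dA .
\]
Up to constants, $U_r\cap\{V<\eps\}$ corresponds to bounding all Euclidean coordinates by $r$, and $|u_i|$ and $|s_iA_{ij}|$ by $\sqrt\eps$.
The weight is log-concave in logarithmic coordinates. If $p=h$, it is even in $s_k$ and nonincreasing in $|s_k|$.
So Lemma~\ref{lem:needle} and \eqref{eq:reflect} give a Poincar\'e inequality with constant $Cr^2$ in the Euclidean variables.
The groups are compact and connected, and derivatives of $f$ along them are at most $Cr|\nabla f|$. Tensorization gives \eqref{eq:P}.
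\end{proof}

\section{A limit that is not Markov}\label{sec:counter}

Let $V$ be given by \eqref{eq:example}. Write $|a|+{\rm i}|b|=re^{{\rm i}\vartheta}$ with $0\le\vartheta\le\pi/2$. Then $Q=r^4\cos4\vartheta$ and $W=r^{26}(1+s^2\cos^2\vartheta)^{13}$.
The computations rest on the conjugate function $H=r^4\sin4\vartheta$. It satisfies $\nabla H\cdot\nabla Q=0$, so it does not feel the drift due to $Q^2$. Its sign tells the cones $\vartheta=\pi/8$ and $\vartheta=3\pi/8$ apart, and on these cones $\cos^2\vartheta$ equals $\kappa_+$ and $\kappa_-$ respectively.
From $|\nabla H|=4r^3$ and $\Delta H=24r^2\cot2\vartheta$ we get, where $H\ne0$,
\begin{equation}\label{eq:laplH}
\Delta|H|^p=8p\,(2p+1+3\cos4\vartheta)\,r^6|H|^{p-2}.
\end{equation}
Put $\rho_0=\beta^{-2/17}$, $\rho_1=\beta^{-1/9}$, and $\varrho_\pm(s)=(1+\kappa_\pm s^2)^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
In Steps 1--3 we stop the process when $|s|$ reaches a large constant $R$. This is harmless, since \eqref{eq:mixture} does not explode. By Lemma~\ref{lem:confine}, we may also stop when $\beta V$ reaches $\ell$. Until then, $r\le(\ell/\beta)^{1/26}\to0$.

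\textit{Step 1: leaving the core.}
Let $\sigma$ be the first time at which $r=\rho_1$. On $\{r\le\rho_1\}$ we have $\beta|\nabla W|\le C\beta\rho_1^{25}\to0$. By Girsanov's theorem, replacing $V$ by $Q^2$ changes the law up to time $\sigma\wedge1$ by $o(1)$ in total variation.
Let $\Lcal^0$ be the generator for the potential $Q^2$. The polynomial $H^2$ satisfies $\Lcal^0H^2\ge32r^6$ by \eqref{eq:laplH}, and $\Lcal^0r^2=16-16\beta Q^2$.
Hence $\Lcal^0(r^2+\frac12\beta\rho_1^2H^2)\ge16$ on $\{r\le\rho_1\}$, so for this potential $\E\sigma\le\rho_1^2+\beta\rho_1^{10}\to0$.
The exchange of $a$ and $b$ preserves $Q$ and the starting point, and flips the sign of $H$.
So for the original process, $\sigma\to0$ and $s_\sigma\to s_0$ in probability, and the two signs of $H$ at time $\sigma$ have asymptotically equal probabilities.

\textit{Step 2: no return.}
On $\{r\ge\rho_0,\ \beta V\le\ell\}$ we have $|\cos4\vartheta|\le\sqrt\ell\,\beta^{-1/34}$. In particular, $H\ne0$ there. By \eqref{eq:laplH}, uniformly on this set,
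\begin{equation}\label{eq:LH}
\Lcal_\beta|H|^p=8p\,|H|^pr^{-2}\big(2p+1-13\beta W+o(1)\big).
\end{equation}
For $p=-1/4$, the right-hand side is at most $C\beta r^{23}\le C\ell\beta^{3/26}$, and $|H|^{-1/4}\asymp1/r$. By optional stopping, the probability that $r$ falls to $\rho_0$ during $[\sigma,\sigma+T]$ is at most
\[
C\rho_0\big(\rho_1^{-1}+T\ell\beta^{3/26}\big).
\]
This tends to zero, because $2/17>3/26>1/9$. So with probability tending to one, $H$ keeps its sign and $\cos^2\vartheta=\kappa+O(\sqrt\ell\,\beta^{-1/34})$, where $\kappa=\kappa_\pm$ according to that sign.

\textit{Step 3: averaging.}
Measure time from $\sigma$, and put $A_t=\int_0^t13\beta W(X^\beta_u)du$. With $p=1/2$, \eqref{eq:LH} reads $\Lcal_\beta|H|^{1/2}=4(2-13\beta W)+o(1)$.
Both $|H|^{1/2}$ and its gradient tend to zero uniformly. So It\^o's formula gives $\sup_{t\le T}|A_t-2t|\to0$ in probability.
With the bounded Lipschitz function $g(s)=2\kappa s/(1+\kappa s^2)$, the first coordinate satisfies
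\[
s_t=s_0-\int_0^tg(s_u)\,dA_u+\sqrt2B_t+o(1),
\]
where $B$ is independent of $\kappa$. Let $S$ solve \eqref{eq:mixture} with the same $B$ and $\kappa$. Approximating $g(S)$ by step functions shows that $\int_0^tg(S_u)\,d(A_u-2u)\to0$ in probability, uniformly for $t\le T$. Gronwall's inequality with respect to $dA$ gives $\sup_{t\le T}|s_t-S_t|\to0$ in probability. This proves the convergence.

\textit{Step 4: the limit is not Markov.}
The two drifts in \eqref{eq:mixture} are $b_\pm=(\log\varrho_\pm)'$. Let $\Pi_t$ be the conditional probability of $\kappa=\kappa_+$ given $(S_u)_{u\le t}$. By Girsanov's theorem,
\[
\log\frac{\Pi_t}{1-\Pi_t}=h(S_t)-h(s_0)-\int_0^t(v_+-v_-)(S_u)\,du,
\]
where $h=\frac12\log(\varrho_+/\varrho_-)$ and $v_\pm=(\sqrt{\varrho_\pm})''/\sqrt{\varrho_\pm}$.
The drift of $S$ in its own filtration is $\Pi_tb_+(S_t)+(1-\Pi_t)b_-(S_t)$, and $b_+\ne b_-$ away from zero. If $S$ were Markov, $\Pi_t$, and hence the integral above, would be a function of $S_t$.
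But $v_\pm(0)=-2\kappa_\pm$ and $v_\pm\to0$ at infinity, so the analytic function $v_+-v_-$ is not constant on any interval. This contradicts the fact that Brownian bridges have full support. The argument also applies on the event that $S$ has not yet left a given open interval around $s_0$.

\textit{Step 5: the type and the forms.}
After integrating over the directions of $a$ and $b$, Lebesgue measure is a constant multiple of $\sin^3(2\vartheta)\,ds\,dQ\,dH$. Rescale $Q$ by $\beta^{-1/2}$ and $H$ by $\beta^{-2/13}$. Since $V\ge Q^2+|H|^{13/2}$, dominated convergence gives
\[
\beta^{17/26}\,\mathbf 1_{\{\pm H>0\}}\nu_\beta\to C\varrho_\pm(s)\,ds ,
\]
with the same $C$ for both signs. So all zeros have type $\tau=(17/26,1)$, and $\mu_\tau=C\varrho\,ds$ with $\varrho=\varrho_++\varrho_-$.

Let $f\in C^\infty_c(\R)$, and let $u_\beta$ be $f(s)\chi(H/\rho_0^4)$ times a fixed cutoff in $(a,b)$.
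In the sense of \citet{KS}, $u_\beta$ converges weakly to $f\varrho_+/\varrho$.
The derivatives in $(a,b)$ contribute $O(\rho_0^2\beta^{2/13})=o(1)$ to $c_\beta\Ecal_\beta(u_\beta)$, so $c_\beta\Ecal_\beta(u_\beta)\to C\int f'^2\varrho_+$.
The lower bound in the definition of Mosco convergence would thus give
\[
\int\big((f\varrho_+/\varrho)'\big)^2\varrho\,ds\le\int f'^2\varrho_+\,ds .
\]
Take $f=1$ on $[-1,1]$ with small slope. As $\varrho_+/\varrho$ is not constant on $[-1,1]$, the inequality fails.
\end{proof}

\begin{remark}\label{rem:four}
Instability already occurs for $V=(|z|^2-s^4)^2$ on $\R\times\R^3$, and hence, adding unused variables, in every dimension $d\ge4$.
All zeros have type $(1/2,1)$, and $\mu_\tau$ is proportional to $s^2ds$ times the uniform measure on the direction of $z$.
Under $X^\tau$, the coordinate $s$ has speed density $s^2$ and scale density $(1+4s^2)/s^2$, so zero is an entrance boundary that is never reached.
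The laws of $X^\tau$ thus have different limits as the starting point approaches the origin with $s>0$ and with $s<0$. By Theorem~\ref{thm:limit}(i) and~(iii), $V$ is not stable.
\end{remark}

\begin{remark}
\citet[Remark~3.4]{Lar} expects $\mu_\tau$ to have infinite mass near every point of $\overline{Z_\tau}$ that lies in a deeper stratum. This can fail. For $V=s^4(|z|^2-s^2)^2$ on $\R\times\R^6$, the stratum of type $(1/2,1)$ is the cone $\{|z|=|s|>0\}$. Integrating out $|z|^2-s^2$ shows that the $s$-marginal of its measure is proportional to $s^2ds$. The origin has $\lambda\le1/4$ and is therefore deeper.
\end{remark}

\appendix

\section{Background results}\label{app}

We use the following published results.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:res} \emph{Resolution of singularities} (\citealp{Hir}; for this form see \citealp[Theorem~2.1]{Lar}). Let $f\ge0$ be real-analytic and not identically zero. Over a neighborhood of any compact set there is a proper analytic map $\pi$ from a manifold, which is an isomorphism over $\{f>0\}$. Each point over $\{f=0\}$ has coordinates in which $f\circ\pi=\prod_{i\le d'}y_i^{2k_i}$ with $k_i\ge1$, and $\det D\pi$ is a monomial in $y_1,\dots,y_{d'}$ times a unit, that is, a nonvanishing analytic function.

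\item\label{A:loc} \emph{Localization} \citep[Section~2]{KLS}. Let $g_1,g_2$ be continuous on a convex body in $\R^n$, with $\int g_1=0$ and $\int g_2>0$. Then the same two relations hold on some segment in the body, with respect to a weight that is the $(n-1)$st power of a nonnegative affine function.

\item\label{A:hof} \emph{Hoffman's bound} \citep{Hof}. For each matrix $A$ there is $C$ such that any two nonempty polyhedra $\{At\le b\}$ and $\{At\le b'\}$ have Hausdorff distance at most $C|b-b'|$.

\item\label{A:grad} \emph{Interior gradient estimate} \citep[Theorem~9.11 and Sobolev embedding]{GT}. If $\Delta u+v\cdot\nabla u=f$ in the unit ball, then $|\nabla u|\le C(\|u\|_\infty+\|f\|_\infty)$ in the ball of radius $1/2$, where $C$ depends only on $d$ and $\|v\|_\infty$.

\item\label{A:lip} \emph{Lipschitz stratification} (\citealp{Par}, following \citealp{Mst}; see also \citealp{NV}). Let $Y$ be a compact subanalytic set with finitely many given subanalytic subsets. There are closed skeleta $Y^0\subset Y^1\subset\dots\subset Y$ such that $Y^j\setminus Y^{j-1}$ is empty or a smooth $j$-manifold with finitely many components, and each given subset is a union of such components. Every Lipschitz vector field on $Y^j$ that is tangent to these manifolds extends to a field on $Y$ with the same two properties.

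\item\label{A:DL} \emph{Approximation with tangent gradients} (\citealp{DL}, Theorem~2.4 of the arXiv version). Let a closed set carry a finite Whitney stratification satisfying the frontier condition. Any Lipschitz function $f$ on $\R^d$ is a uniform limit of $C^1$ functions whose gradients are tangent to the strata, whose supports lie in a given neighborhood of $\supp f$, and whose Lipschitz constants are at most a fixed multiple of that of $f$.
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem[Aldous(1978)]{Ald} D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.}, 6:335--340, 1978.

\bibitem[Aoyagi and Watanabe(2005)]{AW} M.~Aoyagi and S.~Watanabe. Stochastic complexities of reduced rank regression in Bayesian estimation. \emph{Neural Networks}, 18:924--933, 2005.

\bibitem[Boccardo and Gallou\"et(1989)]{BG} L.~Boccardo and T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.}, 87:149--169, 1989.

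\bibitem[Bouchitt\'e et~al.(1997)]{BBS} G.~Bouchitt\'e, G.~Buttazzo, and P.~Seppecher. Energies with respect to a measure and applications to low dimensional structures. \emph{Calc. Var. Partial Differential Equations}, 5:37--54, 1997.

\bibitem[De~Giorgi(1957)]{DG} E.~De~Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino (3)}, 3:25--43, 1957.

\bibitem[Drusvyatskiy and Larsson(2015)]{DL} D.~Drusvyatskiy and M.~Larsson. Approximating functions on stratified sets. \emph{Trans. Amer. Math. Soc.}, 367:725--749, 2015. arXiv:1207.5258.

\bibitem[Exner and Post(2005)]{EP} P.~Exner and O.~Post. Convergence of spectra of graph-like thin manifolds. \emph{J. Geom. Phys.}, 54:77--115, 2005.

\bibitem[Freidlin and Wentzell(1993)]{FW} M.~Freidlin and A.~Wentzell. Diffusion processes on graphs and the averaging principle. \emph{Ann. Probab.}, 21:2215--2245, 1993.

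\bibitem[Fukushima et~al.(2011)]{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 2nd edition, 2011.

\bibitem[Gilbarg and Trudinger(2001)]{GT} D.~Gilbarg and N.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[Hale and Vegas(1984)]{HV} J.~Hale and J.~Vegas. A nonlinear parabolic equation with varying domain. \emph{Arch. Rational Mech. Anal.}, 86:99--123, 1984.

\bibitem[Hironaka(1964)]{Hir} H.~Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero I, II. \emph{Ann. of Math.}, 79:109--326, 1964.

\bibitem[Hoffman(1952)]{Hof} A.~Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Research Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem[Kannan et~al.(1995)]{KLS} R.~Kannan, L.~Lov\'asz, and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.}, 13:541--559, 1995.

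\bibitem[Katzenberger(1991)]{Kat} G.~Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Ann. Probab.}, 19:1587--1628, 1991.

\bibitem[Kuwae and Shioya(2003)]{KS} K.~Kuwae and T.~Shioya. Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. \emph{Comm. Anal. Geom.}, 11:599--673, 2003.

\bibitem[Larsson(2026)]{Lar} M.~Larsson. Langevin dynamics along the zero set of real-analytic potentials. arXiv:2608.09840, 2026.

\bibitem[Li et~al.(2022)]{LWA} Z.~Li, T.~Wang, and S.~Arora. What happens after SGD reaches zero loss? A mathematical framework. In \emph{ICLR}, 2022.

\bibitem[Moser(1961)]{Mos} J.~Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.}, 14:577--591, 1961.

\bibitem[Mostowski(1985)]{Mst} T.~Mostowski. Lipschitz equisingularity. \emph{Dissertationes Math.}, 243, 1985.

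\bibitem[Nguyen and Valette(2016)]{NV} N.~Nguyen and G.~Valette. Lipschitz stratifications in o-minimal structures. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49:399--421, 2016.

\bibitem[Parusi\'nski(1994)]{Par} A.~Parusi\'nski. Lipschitz stratification of subanalytic sets. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 27:661--696, 1994.

\bibitem[Varchenko(1976)]{Var} A.~Varchenko. Newton polyhedra and estimation of oscillating integrals. \emph{Funct. Anal. Appl.}, 10:175--196, 1976.

\bibitem[Wang and Zhu(2026a)]{WZa} Y.~Wang and L.~Zhu. An Eyring--Kramers formula for singular wells. arXiv:2611.14603, 2026.

\bibitem[Wang and Zhu(2026b)]{WZb} Y.~Wang and L.~Zhu. Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing. arXiv:2612.04186, 2026.

\bibitem[Watanabe(2009)]{Wat} S.~Watanabe. \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press, 2009.

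\end{thebibliography}

\end{document}
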